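# ω, Δ and χ in One Pass: The Streaming Complexity of Reed's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reed [J. Graph Theory, 1998] proved that graphs of maximum degree $\Delta$ and clique number $\omega$ are $(\Delta+1-k)$-colorable when $k$ is a small constant fraction of $t=\Delta+1-\omega$. For $t\ge C\log n$, we give a one-pass streaming algorithm that finds such a coloring in $\widetilde O\big(n+nk^2\omega/(\Delta t)\big)$ space. For $n\ge k\Delta$, we prove that the second term is necessary up to polylogarithmic factors. Consequently, Reed's bound costs $\widetilde\Theta(n\min\{\omega,t\})$ space in one pass, and a semi-streaming algorithm can save $\widetilde\Theta(\sqrt{\Delta t/\omega})$ colors and no more. In contrast, $O(\log\log\Delta)$ semi-streaming passes attain Reed's bound.

## 1. Introduction

The chromatic number $\chi$ of a graph lies between its clique number $\omega$ and $\Delta+1$, where $\Delta$ is the maximum degree. Reed [Reed98] proved that, for some universal constant $\varepsilon>0$,
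$$\chi\le\Delta+1-\lfloor\varepsilon(\Delta+1-\omega)\rfloor. \tag{1}$$
He conjectured that $\varepsilon=1/2$ works, and the constant has been improved several times; see [HJK22].

We study this theorem in the streaming model. The edges of an $n$-vertex graph arrive once each, in adversarial order, and the algorithm outputs a coloring at the end. It is *semi-streaming* if it uses $\widetilde O(n)$ bits, where $\widetilde O$ hides factors polylogarithmic in $n$.

**Saving a Constant Number of Colors.** Assadi, Chen and Khanna [ACK19] computed $(\Delta+1)$-colorings in one semi-streaming pass by *palette sparsification*. Each vertex samples a short list of colors, and only the edges between intersecting lists are stored. Assadi, Kumar and Mittal [AKM23] added *sparse recovery* and obtained Brooks' theorem. Flin and Halldórsson [FH26] reached $\Delta-1$ colors for graphs of large degree with $\omega<\Delta$. Their algorithm keeps a *serene* coloring: a vertex may leave its random list, provided that sparse recovery has revealed its whole neighborhood. Other recent work treats deterministic algorithms [CCZ26] and hypergraphs [CPSS26].

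**The Role of the Clique Number.** Much larger savings are known for triangle-free graphs [AA20]. Between that case and the case $\omega\approx\Delta$ lies nearly the whole range of (1). Arguments based on local sparsity do little here. For example, $K_{\Delta+2}$ minus a perfect matching has clique number about $\Delta/2$, yet each neighborhood misses only $O(\Delta)$ edges.

The lower bound of [FH26] does not apply either. It concerns graphs that are only promised to be colorable, and its instances contain a clique as large as the palette. To our knowledge, the following question has remained open.

> *Can Reed's bound be attained in one semi-streaming pass? If not, how many colors does a bound on the clique number allow us to save?*

### 1.1. Our Contributions

We answer both parts up to polylogarithmic factors. Throughout, $2\le\omega\le\Delta<n$ are given upper bounds on the clique number and the maximum degree, and
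$$t=\Delta+1-\omega,\qquad \tau=\frac{\Delta t}{\omega}.$$
Since $t\omega\ge\Delta$, we have $t\le\tau\le t^2$.

**Theorem 1.** *There are constants $\varepsilon,C>0$ for which the following holds. If $t\ge C\log n$ and $1\le k\le\varepsilon t$, then a randomized one-pass algorithm computes a $(\Delta+1-k)$-coloring with high probability, using $\widetilde O(n+nk^2/\tau)$ bits.*

**Theorem 2.** *There is a constant $C$ for which the following holds. Suppose that $k\le t$, $k^2\ge C\tau\log n$ and $n\ge k\Delta$. Consider a one-pass algorithm that, with probability at least $2/3$, computes a $(\Delta+1-k)$-coloring of any given graph of maximum degree at most $\Delta$ and clique number at most $\omega$. It uses $\Omega\big(nk^2/(\tau\log n)\big)$ bits.*

When $k^2<C\tau\log n$, the algorithm of Theorem 1 is already semi-streaming. For $n\ge\Delta^2$ and $t\ge C\log n$, the two theorems have the following consequences.

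- **Reed's bound.** For $k=\Theta(t)$ we have $k^2/\tau=\Theta(\min\{\omega,t\})$. So (1) takes $\widetilde O(n\min\{\omega,t\})$ space. For every fixed $\varepsilon>0$, it is out of reach in one semi-streaming pass unless $\omega$ or $t$ is polylogarithmic.
- **Semi-streaming.** The number of colors that can be saved is $\widetilde\Theta(\sqrt\tau)$. This is $\widetilde\Theta(\sqrt t)$ when $\omega\ge\Delta/2$, and $\widetilde\Theta(\Delta/\sqrt\omega)$ when $\omega\le\Delta/2$.

Three limitations should be noted. Theorem 1 does not cover $t=O(\log n)$, where (1) saves only $O(\log n)$ colors. Theorem 2 does not cover $n<k\Delta$. Finally, we optimize space only, and our algorithms finish with an exhaustive search.

**Using More Passes.** A few more passes remove the obstruction.

**Theorem 3.** *There are constants $\varepsilon',C>0$ such that, if $t\ge C\log n$, a randomized semi-streaming algorithm computes a $(\Delta+1-\lfloor\varepsilon' t\rfloor)$-coloring with high probability in $O(\log\log\Delta)$ passes.*

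**Degeneracy.** Bera, Chakrabarti and Ghosh [BCG20] color graphs of degeneracy $\kappa$ with $(1+\eta)\kappa$ colors in one pass and $\widetilde O(n/\eta^2)$ space. They also show that $\kappa+\lambda$ colors require $\Omega(n^2/\lambda^2)$ space. This leaves the best additive error in semi-streaming between roughly $\sqrt\kappa$ and $\kappa/\operatorname{polylog}n$. The method behind Theorem 2 shows that the latter is correct.

**Theorem 4.** *There are constants $c_0,\kappa_0>0$ such that, for $\kappa_0\le\kappa\le n/2$ and $1\le\lambda\le c_0\kappa$, computing a $(\kappa+\lambda)$-coloring of graphs of degeneracy at most $\kappa$ in one pass, with probability at least $2/3$, requires $\Omega(n\kappa/\lambda)$ bits.*

### 1.2. Organization of the Paper

Section 2 explains the ideas and Section 3 collects the tools. Section 4 describes what is stored during the pass. Section 5 constructs the coloring and proves Theorems 1 and 3. Section 6 proves Theorems 2 and 4.

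## 2. Technical Introduction

This section is informal. To use $\Delta+1-k$ colors, it suffices to color a few vertices so that every remaining vertex sees $k$ repeated colors. If a neighborhood misses $\Omega(k\Delta)$ edges, a random partial coloring achieves this. That is the *slack generation* technique of [Reed98, MR02].

The other vertices lie in near-cliques, where a typical vertex has $O(k)$ non-neighbors inside and $O(k)$ neighbors outside. In each near-clique we must find $\Theta(k)$ disjoint non-adjacent pairs and give each pair a common color. Such pairs form a *colorful matching* [ACK19]. Turán's theorem guarantees only $\Omega(\tau)$ non-adjacent pairs, which is too few for palette sparsification to find enough of them.

**Serene Colorings at Every Scale.** Recovering the whole neighborhood of a typical vertex, as in [FH26], takes a sketch of $\widetilde O(k)$ bits. We make the serene property local to an interval of colors. A vertex may use any color of an interval $I$ once it knows its neighbors *among the vertices that might use a color of $I$*. If $I$ is a $\theta/k$ fraction of the palette, then this set of neighbors differs in only $\widetilde O(\theta)$ places from the one predicted by the near-clique. A sketch of $\widetilde O(\theta)$ bits recovers it.

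A non-adjacent pair can now share a color with probability about $\theta/k$. There are $\Omega(\tau)$ pairs and we need $\Theta(k)$ of them, which suggests $\theta\approx k^2/\tau$.

**Irregular Near-Cliques.** The non-adjacent pairs may be concentrated on a few vertices, and these can only afford shorter intervals. Each vertex therefore samples intervals of all lengths. Two vertices that both leave their lists must still be able to detect a conflict. We ensure this with dyadic intervals: of two overlapping intervals, one contains the other.

**The Lower Bound.** Alice inserts many random graphs on $k/2$ vertices each. Bob picks small sets from distinct random graphs and joins them into a near-clique. Any valid coloring exhibits $\Omega(k)$ non-edges among the $\widetilde O(\tau)$ pairs inside his sets. Alice cannot tell these pairs from the rest of her $\Omega(nk)$ pairs, so she must send $\widetilde\Omega(k\cdot nk/\tau)$ bits.

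**Comparison with Earlier Work.** The serene property comes from [FH26], and subtracting a near-clique from a linear sketch comes from [AKM23]. Our last coloring step is the asymmetric palette sparsification of Assadi and Yazdanyar [AY25]. Completing a near-clique after Alice has spoken is used in the lower bounds of [BCG20, FH26]. Hiding the useful pairs among many others is familiar from lower bounds for matchings [GKK12, AKLY16, AKO20]. The new ingredients are the interval sketches and their analysis.

## 3. Preliminaries

**Notation.** We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $\triangle$ for the symmetric difference. An *anti-edge* is a pair of distinct non-adjacent vertices, and its ends are *anti-neighbors*. An *anti-matching* is a set of disjoint anti-edges. An event holds *with high probability* (w.h.p.) if it fails with probability at most $n^{-a}$, for a constant $a$ of our choice.

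Let $q=\Delta+1-k$. For a proper partial coloring $\varphi$ with colors in $[q]$, let $L_\varphi(v)=[q]\setminus\varphi(N(v))$, and let $\deg_\varphi(v)$ be the number of uncolored neighbors of $v$. We say that $v$ is *safe* if $|L_\varphi(v)|\ge\deg_\varphi(v)+1$. The next fact follows by counting.

**Fact 3.1.** *A vertex $v$ is safe if $\deg(v)\le\Delta-k$, or if $k$ distinct colors each appear at least twice in $N(v)$. A safe vertex remains safe when the coloring is extended.*

### 3.1. Concentration

We use the Chernoff bound for sums of independent $[0,1]$-valued variables. By stochastic domination, its lower tail also applies to indicators whose probabilities, conditioned on the past, are bounded below. We also need the following.

**Proposition 3.2** (Janson's inequality [JLR00, Theorem 2.18]). *Consider independent binary variables and events $E_1,\dots,E_m$, each stating that all the variables in some set equal $1$. Let $\mu=\sum_i\Pr[E_i]$. Let $\bar\mu=\sum_{i,j}\Pr[E_i\cap E_j]$, summed over the ordered pairs of events that share a variable, including $i=j$. Then the probability that no $E_i$ occurs is at most $\exp(-\mu^2/\bar\mu)$.*

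## 4. The Streaming Algorithm

**Parameters.** Let $\ell=\lceil c\ln n\rceil$ for a sufficiently large constant $c$. We may assume that $k\ge\ell$. Indeed, $\ell\le\varepsilon t$ when $C$ is large, and raising $k$ to $\ell$ adds only $\widetilde O(n)$ to the space bound. We may also assume that $\Delta\ge\ell^{10}$, since otherwise we store the graph and apply (1). Set
$$\zeta=10^4k,\qquad M=250\zeta,\qquad \theta=\ell+k^2/\tau,\qquad \sigma=\lceil12\ell\theta\rceil .$$
We take $\varepsilon$ small enough for (1) and for $M\le t/1000\le\Delta/1000$. Note that $\ell\le\theta\le2k\le M$.

Let $h$ be the power of two in $(\Delta/16,\Delta/8]$. Define
$$Q_1=\{1,\dots,h\},\qquad Q_2=\{h+1,\dots,2h\}.$$
At least $\Delta/2$ colors of $[q]$ lie outside $Q_1\cup Q_2$.

### 4.1. Palette Sampling

For each power of two $s\le h/\ell$, split $Q_2$ into $h/s$ consecutive blocks of size $s$. We call these blocks *intervals*. Any two intervals are disjoint or nested.

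Before the pass, each vertex $v$ makes the following independent choices.

- $L_1(v)$ contains each color of $Q_1$ with probability $1/(10\Delta)$.
- $L_2(v)$ contains each color of $Q_2$ with probability $p=\ell^2/h$.
- It draws a uniform rank $\rho(v)\in[\Delta]$. Then $L_3(v)$ contains each color of $[q]$ with probability $\min\{1,\ell/\rho(v)\}$.
- It *samples* each interval $I$ with probability $\ell|I|/h$.
- It becomes a *reference* with probability $\ell/\Delta$.

Let $L(v)=L_1(v)\cup L_2(v)\cup L_3(v)$. Averaged over the rank, a given color lies in $L_3(v)$ with probability at most $\ell(1+\ln\Delta)/\Delta\le\ell^2/h$.

During the pass, we store every edge $uv$ with $L(u)\cap L(v)\ne\emptyset$. We also store $N[z]$ for every reference $z$.

### 4.2. Sparse Recovery

For an interval $I$, let $W(I)$ be the set of vertices $w$ such that $L(w)$ meets $I$, or $w$ sampled an interval contained in $I$. This set is known before the pass. There are at most $\ell$ interval sizes, and each contributes at most $\ell|I|/h$ to the probability of the second condition. Hence, independently for each $w$,
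$$\Pr[w\in W(I)]\le 3\ell^2|I|/h. \tag{2}$$

Let $\mathbb F$ be a prime field of size between $n^c$ and $2n^c$, and let $\Phi$ be the $2\sigma\times n$ Vandermonde matrix over $\mathbb F$. Any $2\sigma$ columns of $\Phi$ are independent. So a vector with at most $\sigma$ nonzero entries is determined by its image under $\Phi$. Let $f\in\mathbb F^n$ be uniformly random.

For each vertex $v$ and each interval $I$ that it sampled, let $\mathbf x$ be the indicator vector of $N[v]\cap W(I)$. We maintain $\Phi\mathbf x$ and $\langle f,\mathbf x\rangle$ during the pass.

After the pass, we try every reference $z$. Let $\mathbf z$ be the indicator vector of $N[z]\cap W(I)$. If $\Phi\mathbf x-\Phi\mathbf z=\Phi\mathbf d$ for some $\mathbf d$ with at most $\sigma$ nonzero entries, then $\mathbf z+\mathbf d$ is a candidate for $\mathbf x$. We accept it if $\langle f,\mathbf z+\mathbf d\rangle=\langle f,\mathbf x\rangle$. The candidates do not depend on $f$, so w.h.p. every accepted candidate is correct.

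We call $I$ *open for $v$* if some candidate is accepted. In particular, an interval $I$ sampled by $v$ is open whenever some reference $z$ satisfies
$$\big|(N[v]\,\triangle\,N[z])\cap W(I)\big|\le\sigma. \tag{3}$$

**Definition 4.1.** Let $L^+(v)$ be the union of $L(v)$ and the intervals that are open for $v$. A coloring $\varphi$ is *serene* if $\varphi(v)\in L^+(v)$ for every colored vertex $v$.

### 4.3. Summary of the Information Collected

**Lemma 4.2.** *W.h.p., the algorithm uses $\widetilde O(n\theta)$ bits, and it can decide whether $uv$ is an edge whenever $L^+(u)\cap L^+(v)\ne\emptyset$.*

*Proof.* The sizes $|L(v)|$ are independent, at most $n$, and have mean $O(\ell^2)$. So their sum is $O(n\ell^2)$ w.h.p. Each color appears in $O(\ell^2)$ lists of each neighborhood w.h.p., so $O(n\ell^4)$ edges are stored. There are $O(n\ell/\Delta)$ references w.h.p., and their neighborhoods take $\widetilde O(n)$ bits. Each vertex samples $O(\ell^2)$ intervals w.h.p. For each of them, the sketch and the accepted pair $(z,\mathbf d)$ take $\widetilde O(\sigma)$ bits.

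Now suppose that $L^+(u)$ meets $L^+(v)$. If $L(u)$ meets $L(v)$, then the edge $uv$ was stored if it exists. If $L(u)$ meets an interval $I$ that is open for $v$, then $u\in W(I)$, and we know $N[v]\cap W(I)$. The case with $u$ and $v$ exchanged is the same. Otherwise, an interval $I'$ open for $u$ meets an interval $I$ open for $v$. They are nested, say $I'\subseteq I$. Then again $u\in W(I)$. ∎

After the pass, the algorithm enumerates the assignments with $\varphi(v)\in L^+(v)$ for all $v$ and outputs the first proper one. By Lemma 4.2, it can test each assignment within the space bound.

## 5. Constructing the Coloring

It remains to prove that a proper serene coloring of all vertices exists w.h.p. This is an existence statement, so its proof may use the whole graph.

**Detailed Overview.** Call a vertex $v$ *tight* if $\deg(v)>\Delta-k$ and $N(v)$ spans fewer than $\zeta\Delta$ anti-edges. We first group the tight vertices around disjoint near-cliques. We then color in three steps.

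- **Step 1** uses $L_1$ to make every non-tight vertex safe.
- **Step 2** uses $L_2$ and the intervals to make every uncolored tight vertex safe.
- **Step 3** uses $L_3$ to color the remaining vertices.

### 5.1. Structural Decomposition

Choose a maximal set of tight vertices, called *centers*, whose closed neighborhoods pairwise share fewer than $\Delta/4$ vertices. For a center $v$ and $x\in N[v]$, let $a(x)=|N[v]\setminus N[x]|$. Define the *core* of $v$ by
$$K_v=\{x\in N[v]: a(x)\le\Delta/100\},$$
and put $D_x=a(x)+M$ for $x\in K_v$.

**Lemma 5.1.** *The cores have the following properties.*

1. *They are pairwise disjoint, and $|N[v]\setminus K_v|\le200\zeta$.*
2. *Every tight vertex $u$ has a center $v$ with $|K_v\setminus N[u]|\le17\zeta$.*
3. *Every $x\in K_v$ satisfies $|N(x)\setminus K_v|\le D_x\le0.011\Delta$.*
4. *W.h.p., every center $v$ has a reference $z$ with $|N[z]\triangle N[v]|\le17\zeta$. This reference satisfies $|N[x]\triangle N[z]|\le2D_x$ for all $x\in K_v$.*

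*Proof.* For a center $v$, we have $|N[v]|\ge\Delta+1-k$ and $\sum_{x\in N[v]}a(x)\le2\zeta\Delta$. The degree bound then gives, for $x\in N[v]$,
$$|N[x]\setminus N[v]|\le a(x)+k,\qquad |N[x]\triangle N[v]|\le2a(x)+k. \tag{4}$$

(1) The size bound is Markov's inequality. A vertex in two cores would have a closed neighborhood of size at least $2(\Delta+1-k-\Delta/100)-\Delta/4>\Delta+1$, which is impossible.

(2) By maximality, some center $v$ has $|N[u]\cap N[v]|\ge\Delta/4$. Count, for each vertex of this intersection, its anti-neighbors in $N[u]\cup N[v]$. The total is at most $4\zeta\Delta$, so one of these vertices has at most $16\zeta$. Hence $|N[u]\cup N[v]|\le\Delta+1+16\zeta$, and $|N[v]\setminus N[u]|\le16\zeta+k\le17\zeta$.

(3) By (4) and part (1), $|N(x)\setminus K_v|\le a(x)+k+200\zeta\le D_x$. Also $D_x\le\Delta/100+\Delta/1000$.

(4) At most $\Delta/4$ vertices $z\in N[v]$ have $a(z)>8\zeta$. So at least $\Delta/2$ have $a(z)\le8\zeta$, and w.h.p. one of them is a reference. By (4), it satisfies $|N[z]\triangle N[v]|\le17\zeta$. Thus $|N[x]\triangle N[z]|\le2a(x)+18\zeta\le2D_x$. ∎

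For a core vertex $x$, let $s_x$ be the largest power of two that is at most $\theta h/(\ell D_x)$. Since $\ell\le\theta\le D_x\le h$, we have $1\le s_x\le h/\ell$. The vertex $x$ samples each interval of size $s_x$ with probability
$$r_x=\frac{\ell s_x}{h}\ge\frac{\theta}{2D_x}.$$

**Lemma 5.2.** *W.h.p., for every core vertex $x$, every interval of size $s_x$ sampled by $x$ is open for $x$.*

*Proof.* Fix the references, and let $z$ be as in Lemma 5.1(4). Let $I$ be any interval of size $s_x$. By (2), the size of $(N[x]\triangle N[z])\cap W(I)$ is a sum of independent indicators with mean at most $2D_x\cdot3\ell^2s_x/h\le6\ell\theta$. By the Chernoff bound, (3) holds w.h.p. A union bound over $x$ and $I$ completes the proof. ∎

### 5.2. Step 1: Slack Generation

Go through the colors $\gamma\in Q_1$ in increasing order. Give $\gamma$ to each uncolored vertex $x$ such that $\gamma\in L_1(x)$ and no neighbor of $x$ has $\gamma$ in its list $L_1$.

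Let $A=\{x:L_1(x)\neq\emptyset\}$. Only vertices of $A$ are colored in this step. Each vertex belongs to $A$ independently, with probability at most $1/80$.

**Lemma 5.3.** *W.h.p., every non-tight vertex is safe after Step 1.*

*Proof.* By Fact 3.1, it suffices to consider a vertex $v$ whose neighborhood contains a set $F$ of exactly $\zeta\Delta$ anti-edges. The number of pairs of $F$ that meet $A$ is at most $\sum_{x\in A}\deg_F(x)$. This is a sum of independent terms in $[0,\Delta]$ with mean at most $\zeta\Delta/40$. So it is at most $\zeta\Delta/2$ w.h.p.

Reveal the lists $L_1$ one color at a time. Let $F_\gamma$ consist of the pairs of $F$ whose ends have no color smaller than $\gamma$ in their lists. For $xy\in F_\gamma$, consider the event that $x$ and $y$ are the only vertices of $N(v)\cup N(x)\cup N(y)$ with $\gamma$ in their lists. These events are disjoint. Each has probability at least $0.7/(10\Delta)^2$, and each makes $\gamma$ appear twice in $N(v)$.

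Call $\gamma$ *successful* if one of these events occurs or $|F_\gamma|<\zeta\Delta/2$. Whatever happened for the earlier colors, $\gamma$ is successful with probability at least $\zeta/(300\Delta)$. Since $h\zeta/(300\Delta)\ge2k$ and $k\ge\ell$, w.h.p. at least $k$ colors are successful. By the first paragraph, w.h.p. the case $|F_\gamma|<\zeta\Delta/2$ never arises. So $v$ is safe by Fact 3.1. ∎

The next lemma is where the clique number enters.

**Lemma 5.4.** *W.h.p., the following hold for every core $K$ and $U=K\setminus A$.*

1. *$U$ contains an anti-matching of size at least $t/8$.*
2. *For every set $Z$ of at most $4M$ vertices, $U\setminus Z$ spans at least $\tau/100$ anti-edges.*
3. *Every $x\in K$ with $a(x)\ge20M$ has at least $D_x/4+3M$ anti-neighbors in $U$.*

*Proof.* By Lemma 5.1(1), we have $|K|\ge\Delta+1-M\ge\omega+t/2$.

(1) The vertices of $K$ outside a maximal anti-matching form a clique. So this anti-matching has at least $t/4$ pairs. By the Chernoff bound, w.h.p. at least half of them avoid $A$.

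(2) If $\omega>\Delta/4$, then $\tau<4t$. By part (1), at least $t/8-4M\ge t/16\ge\tau/100$ anti-edges remain.

Suppose instead that $\omega\le\Delta/4$. W.h.p. $|U|\ge0.9\Delta$, so $m=|U\setminus Z|\ge3\Delta/4\ge3\omega$. By Turán's theorem, the number of anti-edges in $U\setminus Z$ is at least
$$\frac m2\Big(\frac m\omega-1\Big)\ge\frac{m^2}{3\omega}\ge\frac{\Delta^2}{6\omega}\ge\frac\tau6 .$$

(3) The vertex $x$ has at least $a(x)-M$ anti-neighbors in $K$, and w.h.p. at least half of them lie in $U$. For $a(x)\ge20M$, we have $(a(x)-M)/2\ge D_x/4+3M$. ∎

### 5.3. Step 2: Coloring Pairs in the Cores

Fix lists $L_1$ for which Lemmas 5.3 and 5.4 hold. We process the cores one at a time. In each core we color $M$ disjoint anti-edges, giving each its own color from $Q_2$.

Consider a core $K$, and let $U=K\setminus A$. Condition on the lists $L_2$ and the sampled intervals of the vertices in earlier cores. These determine all colors assigned so far. Since the cores are disjoint, the corresponding choices of the vertices of $K$ are still unrevealed.

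For $x\in U$, let $B(x)$ be the set of colors of $Q_2$ held by neighbors of $x$ in earlier cores. By Lemma 5.1(3), $|B(x)|\le0.011\Delta$.

Given $X\subseteq U$ and $Y\subseteq Q_2$, an *$(X,Y)$-triple* is a triple $(x,y,\gamma)$ such that $x,y\in U\setminus X$ are anti-neighbors and
$$\gamma\in Q_2\setminus\big(Y\cup B(x)\cup B(y)\big).$$
The triple is *present* if $\gamma\in L_2(y)$ and $x$ sampled the interval of size $s_x$ that contains $\gamma$.

**Lemma 5.5.** *With probability at least $1-n^{-M}$, some $(X,Y)$-triple is present for every choice of $X$ and $Y$ with $|X|\le2M$ and $|Y|\le M$.*

*Proof.* Fix $X$ and $Y$. The presence of $(x,y,\gamma)$ is the conjunction of two independent binary variables:

- an *interval variable* $(x,I)$, where $\gamma\in I$ and $|I|=s_x$, which equals $1$ with probability $r_x$;
- a *color variable* $(y,\gamma)$, which equals $1$ with probability $p$.

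Two distinct triples share at most one variable.

We select a family of triples with few overlaps. The *load* of an interval variable is $p$ times the number of selected triples that use it. The *load* of a color variable is the sum of $r_x$ over the selected triples $(x,y,\gamma)$ that use it. A variable is *saturated* if its load is at least $1$.

Go through the $(X,Y)$-triples in any order, and select a triple if neither of its variables is saturated. At the end, every load is at most $2$, and every unselected triple has a saturated variable.

Let $\mu=\sum r_xp$, summed over the selected triples. The bound on the loads gives $\bar\mu\le(1+2+2)\mu$ in Proposition 3.2. Hence no selected triple is present with probability at most $e^{-\mu/5}$.

**Claim 5.6.** $\mu\ge M\ell/16$.

*Proof of claim.* Call a vertex *exhausted* if at least an eighth of its $h/s_x$ interval variables are saturated, or at least an eighth of its $h$ color variables are.

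The selected triples that use a saturated variable $(x,I)$ contribute at least $r_x$ to $\mu$. Those that use a saturated variable $(y,\gamma)$ contribute at least $p$. So the triples at an exhausted vertex contribute at least
$$\min\Big\{\frac{h}{8s_x}\,r_x,\ \frac h8\,p\Big\}=\frac\ell8 .$$
Each triple involves two vertices. Therefore the claim holds if at least $M$ vertices are exhausted.

Assume otherwise. Let $U'$ be obtained from $U$ by removing $X$ and the exhausted vertices, which is at most $3M$ vertices in all. Consider anti-neighbors $x,y\in U'$. Since
$$|Y\cup B(x)\cup B(y)|\le0.023\Delta\le h/2,$$
at least $h/2$ colors $\gamma$ make $(x,y,\gamma)$ an $(X,Y)$-triple. Neither $x$ nor $y$ is exhausted, so at most $h/4$ of these triples have a saturated variable. Thus at least $h/4$ of them were selected. The ordered pair $(x,y)$ therefore contributes at least
$$\frac h4\,r_xp\ge\frac{\ell^2\theta}{8D_x} \tag{5}$$
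to $\mu$. There are two cases.

*Case 1: at least $M$ vertices $x\in U'$ have $a(x)\ge20M$.* By Lemma 5.4(3), each of them has at least $D_x/4$ anti-neighbors in $U'$. Summing (5) gives $\mu\ge M\ell^2\theta/32\ge M\ell/16$.

*Case 2: fewer than $M$ do.* Remove these vertices too. By Lemma 5.4(2), at least $\tau/100$ anti-edges remain, and their ends have $D_x\le21M$. Using (5) and $\theta\ge k^2/\tau$, we get
$$\mu\ge\frac{\tau}{100}\cdot\frac{\ell^2\theta}{168M}\ge\frac{\ell^2k^2}{16800\,M}\ge\frac{M\ell}{16}.$$
The last inequality holds for large $c$, because $M/k$ is an absolute constant. ∎

For $c\ge400$, the failure probability for fixed $X$ and $Y$ is at most $e^{-M\ell/80}\le n^{-5M}$. There are at most $n^{4M}$ choices of $(X,Y)$, so the lemma follows by a union bound. ∎

We now repeat the following $M$ times. Let $X$ be the set of vertices of $U$ colored so far, and let $Y$ be the set of their colors. Take a present $(X,Y)$-triple $(x,y,\gamma)$, and give the color $\gamma$ to both $x$ and $y$.

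The coloring stays proper. Indeed, $x$ and $y$ are non-adjacent, $\gamma$ is used neither in $K$ nor by their neighbors in earlier cores, and Step 1 used only $Q_1$.

**Lemma 5.7.** *W.h.p., after Step 2 the coloring is serene and every uncolored vertex is safe.*

*Proof.* In each chosen triple, $\gamma\in L_2(y)$. By Lemma 5.2, $\gamma$ also lies in an interval that is open for $x$. So the coloring is serene.

Non-tight vertices are safe by Lemma 5.3 and Fact 3.1. Let $u$ be an uncolored tight vertex, and let $v$ be the center given by Lemma 5.1(2). At least $M-17\zeta\ge k$ of the pairs colored in $K_v$ lie inside $N(u)$. They have distinct colors, so $u$ is safe. ∎

### 5.4. Step 3: Completing the Coloring

Let $\varphi$ be the coloring after Step 2. Its construction did not use the ranks or the lists $L_3$. It uses only $Q_1\cup Q_2$, so $|L_\varphi(v)|\ge\Delta/2$ for all $v$. We now apply the argument of [AY25].

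**Lemma 5.8.** *If every uncolored vertex is safe, then w.h.p. $\varphi$ extends to all vertices using colors from the lists $L_3$.*

*Proof.* Color the remaining vertices greedily in decreasing order of rank. Since $v$ is safe, it has at least one available color when its turn comes. If $\rho(v)\le\ell$, then $L_3(v)=[q]$ and $v$ gets colored.

Suppose that $\rho(v)>\ell$. We claim that w.h.p. $v$ has at least $\rho(v)/10$ available colors.

- If $\deg_\varphi(v)<\Delta/4$, then at least $\Delta/2-\Delta/4$ colors are available.
- Otherwise, $v$ has in expectation at least $(\rho(v)-1)/4$ uncolored neighbors of smaller rank. By the Chernoff bound, w.h.p. it has at least $\rho(v)/10$. Since $v$ is safe, it has at least that many available colors.

Given the ranks, the available colors are independent of $L_3(v)$. So $L_3(v)$ misses all of them with probability at most $e^{-\ell/10}$. ∎

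*Proof of Theorem 1.* By Lemmas 5.7 and 5.8, a proper serene $q$-coloring exists w.h.p. By Lemma 4.2, the algorithm finds one using $\widetilde O(n\theta)=\widetilde O(n+nk^2/\tau)$ bits. ∎

### 5.5. Using More Passes

We use the following theorem of Assadi, Behnezhad, Konrad, Naidu and Sundaresan [ABKNS25]. For some constant $\beta$, a randomized algorithm finds a $\beta$-approximate maximum matching of an $m$-vertex graph, given as a stream of edge insertions and deletions, in $O(\log\log m)$ passes and $m\operatorname{polylog}m$ space.

*Proof of Theorem 3.* Take $k=\lfloor\varepsilon't\rfloor$, with $\varepsilon'\le\varepsilon$ small enough that $2M\le t/(16\beta)$. We keep the lists and references of Section 4.1, and use no intervals. The first pass stores the neighborhoods of the references.

Next, for all references $z$ in parallel, we run the matching algorithm on the complement of $G[N[z]\setminus A]$. Its input stream inserts all pairs of this set and then deletes the edges of $G$. We run $O(\log n)$ copies, check their outputs in one further pass, and keep the largest anti-matching. This takes $\widetilde O(\Delta)$ bits per reference.

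For each pair in these anti-matchings, draw $\ell$ uniform colors from $Q_2$ and add them to the lists of both ends. W.h.p., each vertex lies in $N[z]$ for $O(\ell)$ references $z$. So the lists have total size $\widetilde O(n)$, and w.h.p. each color appears in $\widetilde O(1)$ lists of each neighborhood. A last pass stores the $\widetilde O(n)$ edges between intersecting lists, and we search for a proper coloring from the lists.

To see that one exists, only Step 2 has to change. Let $K$ be a core, and let $z$ be its reference from Lemma 5.1(4). By Lemma 5.4(1), $N[z]\setminus A$ contains an anti-matching of size at least $t/8-17\zeta\ge t/16$. So we found one of size at least $2M$. Since $|N[z]\setminus K|\le217\zeta\le M$, at least $M$ of its pairs lie in $K$.

Color $M$ of these pairs one after another. As in Claim 5.6, each pair has at least $h/2$ admissible colors. Its $\ell$ random colors include one of them with probability at least $1-2^{-\ell}$. The rest of the proof is unchanged. ∎

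## 6. Lower Bounds

Both lower bounds reduce to the following one-way communication problem.

**Lemma 6.1.** *Alice holds a uniform string $X\in\{0,1\}^T$. Bob holds an input $Y$, independent of $X$, that determines a set $J\subseteq[T]$. Suppose that $\Pr[i\in J]\le\delta$ for every $i$. Alice sends a message $\Pi$ of $S$ bits, and Bob outputs $s$ elements of $J$. If $X$ is zero on all of them with probability at least $1/2$, then $\delta S\ge s/2-1$.*

*Proof.* By averaging, we may fix the randomness of the protocol. Since $Y$ is independent of $(X,\Pi)$, the chain rule gives
$$H(X_J\mid\Pi,Y)\ge\sum_i\Pr[i\in J]\cdot H(X_i\mid\Pi,X_{<i}).$$
Therefore
$$\mathbb E|J|-H(X_J\mid\Pi,Y)\le\delta\sum_i\big(1-H(X_i\mid\Pi,X_{<i})\big)=\delta\big(T-H(X\mid\Pi)\big)\le\delta S .$$
On the other hand, given $\Pi$ and $Y$, we can describe $X_J$ as follows. One bit says whether Bob succeeded. It is followed by $|J|-s$ bits if he did, and by $|J|$ bits otherwise. Hence $H(X_J\mid\Pi,Y)\le1+\mathbb E|J|-s/2$. ∎

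### 6.1. The Clique Number

*Proof of Theorem 2.* Let $b=\lceil4\log_2n\rceil$, and choose $C$ so that $k^2\ge12b\tau$. Since $k\le t\le\tau$, we have $k\ge12b$. We also have $\omega\ge k^2/\tau\ge12b$. Put
$$g=\lfloor k/2\rfloor,\qquad N=\Delta+1-g .$$

**Alice's edges.** Alice takes $\lfloor n/(2g)\rfloor\ge\Delta$ disjoint *blocks* of $g$ vertices. She includes each pair inside a block as an edge, independently with probability $1/2$. This defines a uniform string of length $T=\Omega(nk)$. At least $n/2\ge N$ vertices lie outside the blocks, and we call them *fresh*.

**Bob's edges.** Bob forms a set $K$ of $N$ vertices, divided into *parts*, and inserts all edges between different parts. Each part is either a single fresh vertex or a uniformly random subset of a block. The blocks used by different parts are distinct and chosen uniformly at random. Hence no edge appears twice in the stream. The part sizes depend on $t$.

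- If $t\le\Delta/10$, there are $4t$ parts of size two taken from blocks, and $N-8t$ fresh vertices.
- If $t>\Delta/10$, there are $m=\lfloor\omega/b\rfloor$ parts taken from blocks, with sizes as equal as possible. Each has size at most
$$\frac{2N}{m}\le\frac{4b\Delta}{\omega}=\frac{4b\tau}{t}\le\frac k3\le g,$$
so it fits in a block.

In both cases at most $\Delta$ blocks are needed. Let $J$ be the set of pairs that lie inside a part. In the first case, $|J|=4t\le4\tau$. In the second, $|J|\le2b\Delta^2/\omega\le20b\tau$. By symmetry, each of Alice's pairs belongs to $J$ with probability
$$\delta=|J|/T=O\Big(\frac{b\tau}{nk}\Big).$$

**The promise.** Every degree is at most $(N-1)+(g-1)\le\Delta$.

The expected number of $b$-cliques inside blocks is at most $n^b2^{-b(b-1)/2}<0.01$. Assume that there is none. A clique containing a vertex outside $K$ lies in one block or is a single vertex, so its size is at most $b\le\omega$. It remains to consider cliques inside $K$.

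- In the first case, with probability at least $1-e^{-t/4}\ge0.99$, at least $t$ of the $4t$ parts of size two are anti-edges. Then every clique in $K$ has size at most $N-t\le\omega$.
- In the second case, every clique in $K$ has size at most $mb\le\omega$.

So the promise holds with probability at least $0.9$.

**The reduction.** Alice runs the algorithm on her edges and sends its memory to Bob, who continues on his edges. With probability at least $0.9\cdot2/3>1/2$, he obtains a proper $(\Delta+1-k)$-coloring.

In such a coloring, $K$ contains at least $N-(\Delta+1-k)=k-g\ge k/2$ monochromatic pairs. All of them are anti-edges, so they belong to $J$ and Alice's string is zero on them. Bob outputs $\lceil k/2\rceil$ of these pairs. By Lemma 6.1, the memory has size at least
$$\frac{k/4-1}{\delta}=\Omega\Big(\frac{nk^2}{\tau\log n}\Big).\qquad∎$$

### 6.2. Degeneracy

*Proof of Theorem 4.* Increasing $\lambda$ only makes the task easier. So we may assume that $\lambda$ is an integer exceeding a large constant, and that $10\lambda\le\kappa$.

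Alice inserts independent uniformly random graphs on $\lfloor n/(2\kappa)\rfloor$ disjoint blocks of $\kappa$ vertices. Bob picks a random set $Z$ of $10\lambda$ vertices from a random block. He inserts a clique on $\kappa-6\lambda$ fresh vertices and joins it completely to $Z$.

By the Chernoff bound, with probability at least $0.9$, the graph $G[Z]$ has maximum degree at most $6\lambda$. In that case the degeneracy is at most $\kappa$. To see this, delete the block vertices outside $Z$ first, then $Z$, and then the rest. Each vertex has at most $\kappa$ remaining neighbors when it is deleted.

A proper $(\kappa+\lambda)$-coloring uses at most $7\lambda$ colors on $Z$. It therefore exhibits at least $3\lambda$ anti-edges in $Z$. Apply Lemma 6.1, with $J$ the set of pairs in $Z$, $s=3\lambda$ and $\delta=O(\lambda^2/(n\kappa))$. The memory has size $\Omega(n\kappa/\lambda)$. ∎
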